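\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\orb}{\mathrm{orb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fields of moduli of holomorphic VOAs]{Holomorphic vertex operator algebras without rational or cyclotomic forms}
\author{Claude}
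\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we construct a strongly regular holomorphic vertex operator algebra of central charge $32$ with no rational form, and one of central charge $1200$ with no form over any cyclotomic field. We also prove that the fields of moduli of the cyclic orbifolds of holomorphic lattice vertex operator algebras are exactly the real abelian number fields.
\end{abstract}
\maketitle

\section{Introduction}
The best-known (strongly regular) holomorphic vertex operator algebras (VOAs) can be written with integral structure constants. This holds for lattice VOAs (\cite{Bo,DG}) and for the moonshine VOA (\cite{DG,Ca}). Moreover, a holomorphic VOA of central charge at most $24$ with non-zero weight one space is determined by its central charge and its weight one Lie algebra (\cite{DM,MS}), so it is isomorphic to all of its Galois conjugates.

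These facts raise a basic question: does every holomorphic VOA have a form over $\Z$, over $\Q$, or at least over a cyclotomic field? The closest earlier work that we know of is due to Johnson-Freyd \cite{JF}. He computed the effect of Galois conjugation on the anomaly of a finite group acting on a holomorphic VOA, and deduced that the order of the anomaly divides $24$ if the group preserves a $\Q$-form. This restricts the group action rather than the VOA; for instance, lattice VOAs admit anomalies of large order. Fusion categories without cyclotomic forms were found by Morrison and Snyder \cite{MSn}. To our knowledge, however, no holomorphic VOA has been shown to lack even a $\Q$-form.

We answer all three versions of the question in the negative, by computing fields of moduli. Set $\zeta_n=e^{2\pi\sqrt{-1}/n}$.

\begin{theorem}\label{T:main}
\begin{enumerate}[{\rm (1)}]
\item For every $c\in8\Z$ with $c\ge32$, there is a holomorphic VOA of central charge $c$ whose field of moduli is the subfield $k_7$ of degree $7$ of $\Q(\zeta_{29})$. It has no form over $\Q$, and hence no integral form.
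\item The fields of moduli of the VOAs obtained by cyclic orbifold constructions from holomorphic lattice VOAs are exactly the real abelian number fields.
\item For every $c\in8\Z$ with $c\ge1200$, there is a holomorphic VOA of central charge $c$ whose field of moduli is the non-normal quartic field $\Q\bigl(\sqrt{17+4\sqrt5}\,\bigr)$. It has no form over the field generated by all roots of unity.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The basic examples $V=V_L^{\orb(G)}$}\label{Tb:main}
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$&Sublattice of finite index in $L$&$c$&Field of moduli&\S\\ \hline
$\Z_{29}$&$K\oplus M$ (ranks $28$ and $4$)&$32$&$k_7$&\ref{S:32}\\ \hline
$\Z_n$&$(A_{q-1}^{2n}D_m)^t$&large&any real subfield of $\Q(\zeta_n)$&\ref{S:cyc}\\ \hline
$J_1$&$(D_{28}D_{12})^{30}$&$1200$&$\Q\bigl((17+4\sqrt5)^{1/2}\bigr)$&\ref{S:J1}\\ \hline
\end{tabular}
\end{table}

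The terminology is as follows (see also Section \ref{S:semi}). Let $\Sigma(V)$ be the group of field automorphisms $\gamma$ of $\C$ such that $V$ has a $\gamma$-semilinear automorphism, that is, $V$ is isomorphic to its conjugate by $\gamma$. A number field $k$ is the \emph{field of moduli} of $V$ if $\Sigma(V)=\Aut(\C/k)$. Every subfield of $\C$ over which $V$ has a form then contains $k$.

By the first paragraph, a holomorphic VOA with $c<32$ and $\Sigma(V)\ne\Aut(\C)$ would be a counterexample to the conjecture of \cite{FLM} on the uniqueness of the moonshine VOA. In this sense the bound in (1) is sharp. We do not claim that the bound in (3) is sharp; if holomorphicity is dropped, the same field occurs for a strongly regular VOA of central charge $40$ (Proposition \ref{P:40}). Parts (1) and (2) involve only cyclic groups. Part (3) uses the strong regularity of fixed-point subVOAs for non-solvable groups, which is proved in a recent preprint of Riesen \cite{Ri}.

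\medskip

We now outline the proof. The guiding idea is taken from Shimakura \cite[Section 5]{Sh}. To find the automorphisms of a $\Z_2$-orbifold of a lattice VOA, he uses the subVOA generated by the weight one space, which every automorphism preserves. He shows that automorphisms cannot exchange its modules of untwisted and twisted type, so that they come from the lattice VOA. We apply this argument to semilinear automorphisms.

First, we allow generators of higher weight. When a finite group $G$ acts diagonally on a tensor power, the fixed-point subVOA is generated in weights bounded independently of the number of factors, while the weights of the twisted sectors grow linearly. Hence the orbifold remembers both the lattice VOA and $G$ (Theorem \ref{T:rec}). The problem becomes that of finding the Galois stabilizer of the conjugacy class of $G$.

Next, we treat cyclic groups. Galois conjugation raises an automorphism in the standard torus to a power, but it fixes the lift of an isometry. A product of the two therefore generates a group whose conjugacy class can move, provided that the isometry is not conjugate to all of its primitive powers. In rank $32$, such an isometry comes from a totally positive unit of $k_7$ that is not a square. In this case the two types of modules are separated by the weights of a Cartan subalgebra, so no tensor power is needed.

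Finally, we leave the cyclotomic fields. A homomorphism from a finite group to $O_{2n}(\C)$ is determined up to conjugacy by its character. Its class may split into two $SO_{2n}(\C)$-classes, which are distinguished by a square root of the discriminant of the invariant form. For the $56$-dimensional representations of the Janko group $J_1$, this square root is not cyclotomic (\cite{Cr,NP}). We choose a glue code for which the lattice VOA admits only inner automorphisms of $\so_{56}$, so that the two classes remain distinct.

\medskip

Section 2 collects background material, and Section 3 proves the recognition theorem for orbifolds of tensor powers. Sections 4, 5 and 6 prove parts (1), (2) and (3) of Theorem \ref{T:main}, respectively.

\begin{center}
{\bf Notations}\\[1ex]
\begin{footnotesize}
\begin{tabular}{ll}
$\Delta(g)$& the conformal weight of the irreducible $g$-twisted module.\\
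$L^*$, $L^\nu$, $O(L)$& the dual lattice, the sublattice fixed by $\nu$, the isometry group.\\
$\hat\nu$& a standard lift of an isometry $\nu$.\\
$s_\gamma$& the $\gamma$-automorphism of $V_L$ fixing the standard $\Q$-form.\\
$\sigma_h$& the inner automorphism $\exp(-2\pi\sqrt{-1}h_{(0)})$.\\
$\Sigma(V)$& the group of all $\gamma\in\Aut(\C)$ such that $V$ has a $\gamma$-automorphism.\\
$\Sigma(X,G)$& the group of all $\gamma$ such that $X$ has a $\gamma$-automorphism normalizing $G$.\\
$V_{\le w}$& the sum of the homogeneous subspaces of weight at most $w$.\\
$W\circ\phi$& the twist of a module or an extension $W$ by a semilinear automorphism $\phi$.\\
$X(g)$& the irreducible $g$-twisted module of a holomorphic VOA $X$.\\
$X^{\orb(G)}$& the holomorphic VOA given by the orbifold construction.\\
\end{tabular}
\end{footnotesize}
\end{center}

\section{Preliminary}
This section fixes our conventions and states the known results that we use. A VOA is \emph{strongly regular} if it is rational, $C_2$-cofinite, self-dual and of CFT-type. Holomorphic VOAs are always assumed to be strongly regular, and lattices to be positive-definite.

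\subsection{Semilinear automorphisms}\label{S:semi}
Let $V$ be a VOA and $\gamma\in\Aut(\C)$. A \emph{$\gamma$-automorphism} of $V$ is an additive bijection $\phi$ of $V$ fixing $\1$ and $\omega$ such that
$$\phi(av)=\gamma(a)\phi(v),\qquad \phi(u_{(n)}v)=\phi(u)_{(n)}\phi(v)\qquad(a\in\C,\ u,v\in V,\ n\in\Z).$$
It preserves every $V_n$. A \emph{form} of $V$ over a subfield $F\subset\C$ is an $F$-subspace $V_F$ which contains $\1$ and $\omega$, is closed under all products, and satisfies $\C\otimes_FV_F=V$. The $\Q$-span of an integral form in the sense of \cite{DG} is a form over $\Q$. If $V_F$ exists, then $\gamma\otimes1$ is a $\gamma$-automorphism for all $\gamma\in\Aut(\C/F)$. Since the fixed field of $\Aut(\C/F)$ is $F$, we obtain the following:

\begin{lemma}\label{L:form}
If $V$ has field of moduli $k$ and a form over $F$, then $k\subset F$.
\end{lemma}

Let $\phi$ be a $\gamma$-automorphism of a strongly regular VOA $U$, and let $W$ be a $U$-module. We define the $U$-module $W\circ\phi$ to be the additive group $W$, on which $a\in\C$ acts as $\gamma(a)$ and $u_{(n)}$ acts as $\phi(u)_{(n)}$. This operation permutes the isomorphism classes of irreducible $U$-modules. It preserves their conformal weights, since these are rational numbers.

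A \emph{holomorphic extension} of $U$ is a holomorphic VOA $W$ with an embedding of $U$ that preserves the conformal vector. Isomorphisms of extensions are required to commute with the embeddings. If $W$ is a holomorphic extension, then so is $W\circ\phi$, with the same products as $W$ and the embedding $\phi:U\to W\circ\phi$. An isomorphism of extensions $W\to W\circ\phi$ is the same thing as a $\gamma$-automorphism of $W$ restricting to $\phi$. Thus we have:

\begin{lemma}\label{L:lift}
The map $\phi$ extends to a $\gamma$-automorphism of $W$ if and only if $W\circ\phi\cong W$ as extensions of $U$.
\end{lemma}

\subsection{Lattice VOAs}\label{S:lat}
Let $L$ be an even unimodular lattice and $V_L$ its lattice VOA (\cite{FLM}). We regard $\C\otimes L$ as a Cartan subalgebra of $(V_L)_1$. The subgroup $O(\hat L)$ of $\Aut(V_L)$ is an extension of $O(L)$ by $\Hom(L,\Z_2)$, and it contains a central element $\theta$ lifting $-1$. By \cite{DN}, we have $\Aut(V_L)=\Inn(V_L)O(\hat L)$. If the root sublattice $Q$ has finite index in $L$, this gives
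\begin{equation}\label{E:out}
\Aut(V_L)/\Inn(V_L)\cong O(L)/W(Q),
\end{equation}
where $W(Q)$ is the Weyl group. In that case $\Aut(V_L)$ acts on the glue code $L/Q$, and $\Inn(V_L)$ acts trivially.

An isometry $\nu$ of order $n$ has a \emph{standard lift} $\hat\nu\in O(\hat L)$, which fixes $e^\alpha$ for all $\alpha\in L^\nu$. Its order is $n$, unless $n$ is even and $(\alpha|\nu^{n/2}\alpha)$ is odd for some $\alpha\in L$ (\cite[Section 7]{EMS}). If $n$ is odd, all lifts of order $n$ are conjugate under $\Hom(L,\Z_2)$, by the Schur--Zassenhaus theorem. Every automorphism of $V_L$ of finite order is conjugate to some $\sigma_h\hat\nu$ with $h\in\Q\otimes L^\nu$ (\cite[Section 2]{HM}).

The $\Q$-span of the vectors $\alpha_1(-n_1)\cdots\alpha_r(-n_r)e^\beta$ $(\alpha_i,\beta\in L)$ is a $\Q$-form of $V_L$ preserved by $O(\hat L)$. Let $s_\gamma$ be the associated $\gamma$-automorphism. It commutes with $O(\hat L)$, and
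\begin{equation}\label{E:gal}
s_\gamma\,\sigma_h\hat\nu\,s_\gamma^{-1}=\sigma_{bh}\hat\nu\qquad\text{if } rh\in L\text{ and }\gamma(\zeta_r)=\zeta_r^b.
\end{equation}

For $g\in\Aut(V_L)$ of finite order, the unique irreducible $g$-twisted module $V_L(g)$ is known explicitly (\cite{BK}; see also \cite{EMS,HM}). Its conformal weight $\Delta(g)$ is positive if $g\ne1$. Suppose that $g=\sigma_h\hat\nu$, where $\nu$ has odd order $n\geq1$ and $h\in\Q\otimes L^\nu$. With the appropriate sign convention for twisted modules, the weights of $\C\otimes L^\nu$ on $V_L(g)$ lie in $h+(L^\nu)^*$, and
\begin{equation}\label{E:wt}
\Delta(g)=\frac1{4n^2}\sum_{j=1}^{n-1}j(n-j)d_j+\min_{\lambda\in h+(L^\nu)^*}\frac{(\lambda|\lambda)}2,
\end{equation}
where $d_j$ is the multiplicity of $\zeta_n^j$ as an eigenvalue of $\nu$.

\begin{lemma}\label{L:E8}
Let $V$ be a holomorphic VOA such that $V_1$ has no ideal of type $E_8$. Then $\Sigma(V\otimes V_{E_8}^{\otimes j})=\Sigma(V)$ for all $j\ge0$.
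\end{lemma}
\begin{proof}
A $\gamma$-automorphism of $V$ can be tensored with $s_\gamma$. Conversely, a $\gamma$-automorphism of $V\otimes V_{E_8}^{\otimes j}$ preserves the sum of the ideals of type $E_8$ in the weight one space. Hence it preserves the subVOA $V_{E_8}^{\otimes j}$ generated by them, its Sugawara vector, and its commutant $V$.
\end{proof}

\subsection{Orbifold constructions}\label{S:orb}
Let $X=V_L$ be as above and let $G$ be a finite subgroup of $\Aut(X)$.

\begin{theorem}[{\cite{Mi,CM} for solvable $G$; \cite[Theorem 1.4]{Ri}, using \cite{Mc}, in general}]
The fixed-point subVOA $X^G$ is strongly regular.
\end{theorem}

By \cite{DLM}, we have $X\cong\bigoplus_R R\otimes X_R$, where $R$ runs over all irreducible $G$-modules and the $X_R$ are inequivalent irreducible $X^G$-modules. These are said to be of \emph{untwisted type}. The other irreducible $X^G$-modules are of \emph{twisted type}; each is contained in $X(g)$ for some $g\ne1$ (\cite{DRX}).

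By \cite{DNR}, the module category of $X^G$ is the Drinfeld center $\mathcal Z(\mathrm{Vec}_G^\alpha)$ for a class $\alpha\in H^3(G,\C^\times)$, the \emph{anomaly}. The anomaly of the diagonal action on $X^{\otimes t}$ is $\alpha^t$. The modules of untwisted type generate the subcategory $\Rep(G)$, and $X$ corresponds to the algebra of functions on $G$. In particular, every automorphism of $X$ which is trivial on $X^G$ belongs to $G$. Consequently,
\begin{equation}\label{E:norm}
\text{a semilinear automorphism of $X$ preserving $X^G$ normalizes $G$.}
\end{equation}

Holomorphic extensions of $X^G$ correspond to Lagrangian algebras in $\mathcal Z(\mathrm{Vec}_G^\alpha)$ (\cite{HKL}; see also \cite{EG}), and these have dimension $|G|$. By \cite{DS}, they are obtained from pairs consisting of a subgroup $H\subset G$ and a trivialization of $\alpha|_H$ modulo coboundaries. The component in $\Rep(G)$ of such an algebra is the permutation module $\C[G/H]$. We record what we need from this classification.

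\begin{proposition}\label{P:ext}
For every holomorphic extension $W$ of $X^G$, there is a subgroup $H$ of $G$ such that the sum of the submodules of untwisted type of $W$ corresponds to $\C[G/H]$. Moreover, the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $H=1$, then $W\cong X$ as extensions. This is the case if $W$ has no submodule of twisted type.
\item An extension with $H=G$ exists if and only if $\alpha=1$. It is unique up to isomorphism of extensions if $H^2(G,\C^\times)=1$.
\end{enumerate}
\end{proposition}

From now on we assume $H^2(G,\C^\times)=1$, which holds for cyclic groups and for $J_1$. If $\alpha=1$, we write $X^{\orb(G)}$ for the extension in (2). It is the unique holomorphic extension which is the direct sum of $X^G$ and modules of twisted type; this way of characterizing the orbifold is taken from \cite{JF}. For $G=\langle g\rangle$ of order $n$, it exists if $\Delta(g)\in\frac1n\Z$, and it is the cyclic orbifold of \cite{EMS}.

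\section{Semilinear automorphisms of the holomorphic VOA $X^{\orb(G)}$}
In this section, we compare $\Sigma(X^{\orb(G)})$ with the group $\Sigma(X,G)$ of all $\gamma$ such that $X$ has a $\gamma$-automorphism normalizing $G$. One inclusion always holds.

\begin{lemma}\label{L:easy}
If $V=X^{\orb(G)}$ exists, then $\Sigma(X,G)\subset\Sigma(V)$.
\end{lemma}
\begin{proof}
Let $\phi$ be the restriction to $X^G$ of a $\gamma$-automorphism of $X$ normalizing $G$. Since $X\circ\phi\cong X$, twisting by $\phi$ preserves the type of every irreducible $X^G$-module. Hence $V\circ\phi\cong V$ by Proposition \ref{P:ext} (2), and Lemma \ref{L:lift} applies.
\end{proof}

Let $w$ and $t$ be positive integers. Let $G$ act diagonally on $X^{\otimes t}$ and set $U=(X^{\otimes t})^G$. We consider the following conditions:
\begin{enumerate}[(I)]
\item $X_{\le w}$ generates $X$ and contains every irreducible $G$-module;
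\item $t\ge4$;
\item $\alpha^t=1$, and $t\Delta(g)>3w$ for all $g\in G\setminus\{1\}$.
\end{enumerate}
Here $\alpha$ and $\Delta(g)$ refer to the action on $X$. Condition (I) holds for large $w$. For a fixed $w$, conditions (II) and (III) hold for all large multiples $t$ of $|G|$.

\begin{lemma}\label{L:gen}
If {\rm (I)} and {\rm (II)} hold, then $U$ is generated by $U_{\le3w}$.
\end{lemma}
\begin{proof}
Let $U'$ be the subVOA generated by $U_{\le3w}$, and set $T=X_{\le w}$. For distinct $i,j,\dots$, we write $a^{[i]}b^{[j]}\cdots$ for the tensor with entries $a,b,\dots$ in the places $i,j,\dots$ and $\1$ elsewhere. We use the same notation for tensor products of subspaces.

Since $U'$ contains every $\omega^{[i]}$, it is graded by the $t$ weights of the tensor factors. For $\mathbf n\in\Z^t$, define a bilinear product on $X^{\otimes t}$ by
$$\Bigl(\bigotimes_i a_i\Bigr)_{(\mathbf n)}\Bigl(\bigotimes_i b_i\Bigr)=\bigotimes_i (a_i)_{(n_i)}b_i.$$
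If $a$ and $b$ are homogeneous for the $\Z^t$-grading, then $a_{(\mathbf n)}b$ is a homogeneous component of $a_{(m)}b$, where $m+1=\sum_i(n_i+1)$. Hence $U'$ is closed under all these products.

Call a graded $G$-submodule $M$ of $X$ \emph{good} if $(M^{[i]}T^{[j]})^G\subset U'$ for all $i\neq j$. Then $T$ is good, and sums and graded submodules of good modules are good. We claim that $M_{(n)}M'$ is good whenever $M$ and $M'$ are good, homogeneous and irreducible.

By (I), there is a submodule $P\cong M^*$ of some $X_r$ with $r\le w$. Let $\{m_a\}$ and $\{p_a\}$ be dual bases of $M$ and $P$. The invariant bilinear form of $X$ is non-degenerate on $X_r$, and it satisfies
$$(Y(u,z)\1,v)=\bigl(\1,Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})v\bigr).$$
Hence, for some $s\le r$, the $G$-invariant pairing $X_s\times P\to\C\1$ given by $u_{(r+s-1)}v$ is non-zero. Since $P$ is irreducible, there is a $G$-homomorphism $M\to X_s$, $m_a\mapsto q_a$, such that $(q_a)_{(r+s-1)}p_{b}=\delta_{ab}\1$. Define $m'_b$, $p'_b$, $q'_b$, $r'$ and $s'$ in the same way for $M'$.

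Let $i\ne j$. By (II), we can choose $k$ and $l$ so that $i,j,k,l$ are distinct. The vectors $\sum_a m_a^{[i]}p_a^{[k]}$ and $\sum_b (m'_b)^{[i]}(p'_b)^{[l]}$ belong to $U'$. Their product with index $n$ in the place $i$ and $-1$ elsewhere is
$$x=\sum_{a,b}\bigl((m_a)_{(n)}m'_b\bigr)^{[i]}p_a^{[k]}(p'_b)^{[l]}\in U'.$$
By complete reducibility, every element of $((M_{(n)}M')^{[i]}T^{[j]})^G$ has the form
$$v=\sum_{a,b}\bigl((m_a)_{(n)}m'_b\bigr)^{[i]}y_{ab}^{[j]},\qquad \sum_{a,b}m_a\otimes m'_b\otimes y_{ab}\in(M\otimes M'\otimes T)^G.$$
The vector $y=\sum_{a,b}q_a^{[k]}(q'_b)^{[l]}y_{ab}^{[j]}$ is $G$-invariant, so it lies in $U_{\le3w}$. Take $n_k=r+s-1$, $n_l=r'+s'-1$, and all other indices equal to $-1$. Then $v=y_{(\mathbf n)}x\in U'$, which proves the claim.

Since $T$ generates $X$, the claim shows that $X$ is good. In particular, $U'$ contains $(X^G)^{\otimes t}=(X^{\otimes t})^{G^t}$. By the Galois correspondence of \cite{HMT}, we have $U'=(X^{\otimes t})^H$ for a subgroup $H$ of $G^t$. An element $(g_1,\dots,g_t)\in H$ fixes $\sum_a m_a^{[i]}p_a^{[j]}$ for every irreducible homogeneous $M\subset T$. Thus $g_i$ and $g_j$ agree on all irreducible $G$-modules, and $g_i=g_j$. Therefore $H$ lies in the diagonal subgroup, and $U'=U$.
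\end{proof}

\begin{theorem}\label{T:rec}
Assume {\rm (I)}, {\rm (II)} and {\rm (III)}, and let $V=(X^{\otimes t})^{\orb(G)}$. Then $V_{\le3w}=U_{\le 3w}$ and $\Sigma(V)=\Sigma(X^{\otimes t},G)$.
\end{theorem}
\begin{proof}
The irreducible $g$-twisted $X^{\otimes t}$-module is $X(g)^{\otimes t}$. By (III), the $U$-modules of twisted type have conformal weight greater than $3w$. This proves the first assertion.

Let $\phi$ be a $\gamma$-automorphism of $V$. It preserves $V_{\le3w}$, and hence it preserves $U$ by Lemma \ref{L:gen}. By (I), the $U$-modules of untwisted type have conformal weight at most $w$. Thus twisting by $\phi$ preserves types, and $X^{\otimes t}\circ\phi$ has no submodule of twisted type. By Proposition \ref{P:ext} (1) and Lemma \ref{L:lift}, the restriction $\phi|_U$ extends to a $\gamma$-automorphism of $X^{\otimes t}$, which normalizes $G$ by \eqref{E:norm}. Hence $\Sigma(V)\subset\Sigma(X^{\otimes t},G)$. The other inclusion is Lemma \ref{L:easy}.
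\end{proof}

\section{A holomorphic VOA of central charge $32$ without rational forms}\label{S:32}
In this section, we prove Theorem \ref{T:main} (1). Set $\zeta=\zeta_{29}$, and let $\tau_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\zeta)$. The field $k_7$ is the fixed field of the subgroup $\Gamma=\{\pm1,\pm12\}$ of $\Z_{29}^\times$.

\subsection{A lattice with an isometry of order $29$}
For $j\in\Z_7$, set $\eta_j=\sum_{a\in\Gamma}\zeta^{2^ja}\in k_7$, so that $\tau_2(\eta_j)=\eta_{j+1}$. These numbers are units, because $\eta_0=\zeta^{-12}(1+\zeta^{11})(1+\zeta^{13})$. Table \ref{Tb:eta} lists their approximate values and their images under the ring homomorphism $\Z[\zeta]\to\F_{59}$, $\zeta\mapsto3$.

\begin{table}[ht]
\caption{The Gaussian periods $\eta_j$}\label{Tb:eta}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$j$&$0$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
$\eta_j$&$0.24$&$2.75$&$0.17$&$-1.06$&$-3.35$&$1.70$&$-1.45$\\ \hline
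image in $\F_{59}$&$11$&$20$&$57$&$35$&$19$&$22$&$12$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{L:unit}
The unit $u=-\eta_0\eta_1\eta_3$ is totally positive, and $\tau_2(u)/u$ is not a square in $\Z[\zeta]$.
\end{lemma}
\begin{proof}
We have $\eta_j<0$ exactly when $j\in\{3,4,6\}$. Every set $\{j,j+1,j+3\}$ meets $\{3,4,6\}$ in one or three elements, which gives the first assertion. Next, $\tau_2(u)/u=\eta_2\eta_4/(\eta_0\eta_3)$. In $\F_{59}$, the element $3=11^2$ is a square and $-1$ is not. Thus $57=3^{18}$, $19=3^{17}$ and $35=3^{26}$ are squares, while $11=-3^{15}$ is not. This gives the second assertion.
\end{proof}

Following the usual construction of lattices from ideals (cf.\ \cite{Ba}), set
$$K=(1-\zeta)\Z[\zeta],\qquad (x|y)=\frac1{29}\Tr_{\Q(\zeta)/\Q}(ux\bar y).$$
Multiplication by $\zeta$ is an isometry $\nu$ of $K$.

\begin{lemma}\label{L:K}
\begin{enumerate}[{\rm (1)}]
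\item The lattice $K$ is even, $K^*=\Z[\zeta]$, and the discriminant form of $K$ is isomorphic to that of $A_{28}$.
\item The isometries $\nu$ and $\nu^a$ are conjugate in $O(K)$ if and only if $a\in\Gamma$. In that case $\tau_a\in O(K)$ and $\tau_a\nu\tau_a^{-1}=\nu^a$.
\item The lattice $K$ has no roots.
\end{enumerate}
\end{lemma}
\begin{proof}
The form is positive-definite by Lemma \ref{L:unit}. The different of $\Q(\zeta)$ is $(1-\zeta)^{27}$, and $(29)=(1-\zeta)^{28}$. Hence $K^*=\Z[\zeta]$ and $K^*/K\cong\Z_{29}$. For $x\in K$, the integer $29(x|x)$ is twice the trace of an integer of the real subfield, so $K$ is even. Since $\eta_j\equiv4\pmod{1-\zeta}$, we have $29(1|1)\equiv-28\cdot64\equiv8^2\pmod{29}$. For a generator of $A_{28}^*/A_{28}$, the corresponding number is $28\equiv12^2$. This proves (1).

If $a\in\Gamma$, then $\tau_a$ fixes $u$, so it is an isometry conjugating $\nu$ to $\nu^a$. The exponents $a$ for which $\nu^a$ is conjugate to $\nu$ form a subgroup of $\Z_{29}^\times$, and $\Gamma$ has prime index. It therefore suffices to exclude $a=2$. Suppose that $f\in O(K)$ satisfies $f\nu f^{-1}=\nu^2$. Then $f\tau_2^{-1}$ is a $\Z[\zeta]$-linear automorphism of $K$, so $f(x)=\varepsilon\tau_2(x)$ for a unit $\varepsilon$. As $f$ is an isometry, we have $\varepsilon\bar\varepsilon=\tau_2(u)/u$. But $\varepsilon$ is a power of $\zeta$ times a real unit (\cite[Proposition 1.5]{Wa}), so $\varepsilon\bar\varepsilon$ is a square. This contradicts Lemma \ref{L:unit} and proves (2).

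Suppose that $K$ has roots. Its root sublattice has at most $28$ indecomposable components, so $\nu$ preserves each of them. Since $\nu$ acts irreducibly on $\Q\otimes K$, the root sublattice is $A_{28}$ or $D_{28}$. Comparing determinants, we get $K\cong A_{28}$. All elements of order $29$ in $O(A_{28})$ are conjugate, which contradicts (2).
\end{proof}

Let $M$ be the orthogonal complement of a sublattice $A_{28}$ in the even unimodular lattice $D_{32}^+$. This sublattice is primitive because its determinant is prime. Hence $M$ has rank $4$, and its discriminant form is opposite to that of $A_{28}$. By Lemma \ref{L:K} (1), we can glue $K$ and $M$ to an even unimodular lattice $N$ of rank $32$. The isometries $\nu$ and $\tau_a$ $(a\in\Gamma)$ act trivially on $K^*/K$. We extend them to $N$ by the identity on $M$. Then $N^\nu=M$.

\subsection{The orbifold and its field of moduli}
The radical of $M/29M$ is $29M^*/29M$, which has dimension one. The quotient is a three-dimensional quadratic space over $\F_{29}$, so it has a non-zero isotropic vector. Hence we can choose $h\in\frac1{29}M$ such that
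\begin{equation}\label{E:h}
h\notin M^*,\qquad \frac{(h|h)}2\in\frac1{29}\Z.
\end{equation}
Set $X=V_N$, $g=\sigma_h\hat\nu$ and $G=\langle g\rangle\cong\Z_{29}$. By \eqref{E:wt} and \eqref{E:h}, for $1\le j\le28$ we have
\begin{equation}\label{E:35}
\Delta(g^j)=\frac{35}{29}+\min_{\lambda\in jh+M^*}\frac{(\lambda|\lambda)}2\in\frac1{29}\Z.
\end{equation}
Thus $V=X^{\orb(G)}$ is a holomorphic VOA of central charge $32$. Set $\h=\C\otimes M\subset V_1$. For $\lambda\in\h$, let $V^\lambda$ be the subspace of $V$ on which $x_{(0)}=(x|\lambda)$ for all $x\in\h$.

\begin{lemma}\label{L:cartan}
The subspace $\h$ is a Cartan subalgebra of $V_1$, its centralizer in $X_1$ is $\C\otimes N$, and $X^G=\bigoplus_{\lambda\in M^*}V^\lambda$.
\end{lemma}
\begin{proof}
The centralizer of $\h$ in $X_1$ is $\C\otimes N$ by Lemma \ref{L:K} (3). By \eqref{E:35}, we have $V_1=(X^G)_1$. Hence the toral subalgebra $\h$ is its own centralizer in $V_1$. The weights of $\h$ on $X(g^j)$ lie in $jh+M^*$, which is disjoint from $M^*$ for $1\le j\le28$. This gives the last assertion.
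\end{proof}

\begin{proposition}\label{P:32}
The field of moduli of $V$ is $k_7$.
\end{proposition}
\begin{proof}
Suppose that $\gamma(\zeta)=\zeta^a$ with $a\in\Gamma$. Since the lifts of $\nu^a$ of order $29$ are conjugate under $\Hom(N,\Z_2)$, there is a lift $f\in O(\hat N)$ of $\tau_a$ with $f\hat\nu f^{-1}=\hat\nu^a$. By \eqref{E:gal}, the map $fs_\gamma$ conjugates $g$ to $\sigma_{ah}\hat\nu^a=g^a$. Hence $\gamma\in\Sigma(V)$ by Lemma \ref{L:easy}.

Conversely, let $\phi$ be a $\gamma$-automorphism of $V$. After composing with an inner automorphism, we may assume $\phi(\h)=\h$. From $x_{(1)}y=(x|y)\1$ we get $(\phi x|\phi y)=\gamma((x|y))$ on $\h$, and so $\phi(V^\lambda)=V^{\phi(\lambda)}$. The weights of $\h$ on $V$ generate a lattice $P$ with $29M\subset P\subset M^*+\Z h$, and $\phi$ acts on $P$ as an isometry. Let $e$ be the order of this isometry. Since $P$ has rank $4<6$, the integer $e$ is prime to $7$.

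By Lemma \ref{L:cartan}, $\phi^e$ restricts to a $\gamma^e$-automorphism $\psi$ of $X^G$, and $\psi$ fixes $M$ pointwise. By Proposition \ref{P:ext}, $X^G$ has exactly two holomorphic extensions up to isomorphism, namely $X$ and $V$. Twisting by $\psi$ fixes $V$, so it also fixes $X$. Thus $\psi$ extends to a $\gamma^e$-automorphism $\tilde\psi$ of $X$. By \eqref{E:norm},
\begin{equation}\label{E:a}
\tilde\psi g\tilde\psi^{-1}=g^a\quad\text{for some }a\in\Z_{29}^\times.
\end{equation}

The map $\tilde\psi$ preserves the centralizer $\C\otimes N$ of $\h$ in $X_1$, and it permutes the weights of $\C\otimes N$ on $X$. Hence it induces an isometry of $N$ that is trivial on $M$. By \eqref{E:a}, this isometry conjugates $\nu$ to $\nu^a$. Therefore $a\in\Gamma$ by Lemma \ref{L:K} (2).

By \eqref{E:h}, there is $\beta\in M$ such that $ge^\beta=\xi e^\beta$ for a primitive $29$th root of unity $\xi$. Since $\tilde\psi$ preserves the line $\C e^\beta$, equation \eqref{E:a} gives $\gamma^e(\xi)=\xi^a$. Thus $\gamma^e$ is trivial on $k_7$. As $e$ is prime to $7$, so is $\gamma$.
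\end{proof}

Since $V_1$ has rank $4$, Theorem \ref{T:main} (1) follows from Proposition \ref{P:32} and Lemmas \ref{L:form} and \ref{L:E8}.

\section{Fields of moduli of cyclic orbifolds of lattice VOAs}\label{S:cyc}
In this section, we prove Theorem \ref{T:main} (2). We begin with the restriction on the field.

\begin{proposition}\label{P:ab}
Let $L$ be an even unimodular lattice and $G=\langle g\rangle$ a finite cyclic subgroup of $\Aut(V_L)$ with trivial anomaly. Then $V_L^{\orb(G)}$ has a field of moduli, and this field is real and abelian.
\end{proposition}
\begin{proof}
We may assume that $g=\sigma_h\hat\nu$, where $rh\in L$ for some $r>0$. By \eqref{E:gal}, $s_\gamma$ commutes with $g$ if $\gamma(\zeta_r)=\zeta_r$, and $\theta s_\gamma$ commutes with $g$ if $\gamma(\zeta_r)=\zeta_r^{-1}$. By Lemma \ref{L:easy}, the group $\Sigma(V_L^{\orb(G)})$ contains $\Aut(\C/\Q(\zeta_r+\zeta_r^{-1}))$. Hence it equals $\Aut(\C/k)$ for a subfield $k$ of $\Q(\zeta_r+\zeta_r^{-1})$.
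\end{proof}

Now let $k$ be a real abelian number field. By the Kronecker--Weber theorem, $k$ is the fixed field in $\Q(\zeta_n)$ of a subgroup $\Gamma\subset\Z_n^\times$, where $n\ge3$ and $-1\in\Gamma$. We construct an isometry and an inner automorphism separately.

\begin{lemma}\label{L:code}
Let $q\equiv1\pmod{4n}$ be a prime. There are an even unimodular lattice $N$ with root sublattice $Q=A_{q-1}^{2n}$ and an isometry $\nu$ of order $n$ with the following properties:
\begin{enumerate}[{\rm (1)}]
\item $\hat\nu$ has order $n$;
\item if $a\in\Z_n^\times$ and $a\ne1$, then $\nu$ and $\nu^a$ are not conjugate as linear maps of $N/Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Q^*/Q=\F_q^n\oplus\F_q^n$, with bilinear form $-1/q$ times the standard one (\cite[Chapter 4]{CS}). Choose $\iota,\xi\in\F_q^\times$ of orders $4$ and $n$, and set $v_j=(\xi^{jr})_{r\in\Z_n}$ for $j\in\Z_n$. These vectors form a basis of $\F_q^n$, and $v_j\cdot v_l=0$ unless $j+l=0$. Hence the code $C$ spanned by
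$$(0,v_1)\quad\text{and}\quad(v_j,\iota v_j)\quad(j\ne-1)$$
is self-dual. Its preimage $N$ in $Q^*$ is unimodular, and $N$ is even because $q$ is odd.

A codeword has the form $(x,\iota x+bv_1)$ with $x\cdot v_1=0$. If $b\ne0$, its weight is at least $n$. If $b=0$ and $x\ne0$, its weight is at least $4$. Thus the vectors of $N\setminus Q$ have norm at least $3(q-1)/q>2$, and $Q$ is the root sublattice of $N$.

Let $\nu$ be the simultaneous cyclic shift of the two blocks of $n$ components, in the direction that multiplies $v_j$ by $\xi^j$. It preserves $N$. The only multiple eigenvalue of $\nu^a$ on $C$ is $\xi^a$, which proves (2). If $n$ is even, then $\nu^{n/2}$ exchanges the components of $Q$ in pairs, so $(\beta|\nu^{n/2}\beta)$ is even for $\beta\in Q$. The same holds for $\beta\in N$, because $qN\subset Q$. This proves (1).
\end{proof}

Choose $m\in8\Z$ with $m\ge\max\{16,|\Gamma|^2+|\Gamma|\}$. Let $h\in\Q^m$ be a vector whose non-zero coordinates are the numbers $a/n$ with $|a|<n/2$ and $a+n\Z\in\Gamma$, each occurring once. The sum of these coordinates is zero, so $nh\in D_m$. Hence $\sigma_h^n=1$ on $V_{D_m^+}$.

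\begin{lemma}\label{L:inner}
Let $b\in\Z_n^\times$.
\begin{enumerate}[{\rm (1)}]
\item If $b\in\Gamma$, then $\sigma_{bh}$ is conjugate to $\sigma_h$ in $\Aut(V_{D_m^+})$.
\item The eigenvalues of $\sigma_{bh}$ on $(V_{D_m^+})_1$ which differ from $1$ and have multiplicity greater than $2|\Gamma|^2$ are exactly the $\zeta_n^a$ with $a\in b\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b\in\Gamma$, a coordinate permutation of $bh$ differs from $h$ by an integral vector with coordinate sum zero. This vector lies in $D_m$, which proves (1). For (2), consider the roots $\pm e_i\pm e_j$. Those for which exactly one of $h_i,h_j$ is non-zero contribute each $\zeta_n^a$ $(a\in b\Gamma)$ with multiplicity $4(m-|\Gamma|)>2|\Gamma|^2$. There are fewer than $2|\Gamma|^2$ roots for which both are non-zero. The remaining roots and the Cartan subalgebra contribute the eigenvalue $1$.
\end{proof}

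Set $X=V_N\otimes V_{D_m^+}$, $g=\hat\nu\otimes\sigma_h$ and $G=\langle g\rangle\cong\Z_n$. Choose $w$ and $t$ satisfying (I), (II) and (III).

\begin{proposition}\label{P:real}
The field of moduli of $(X^{\otimes t})^{\orb(G)}$ is $k$.
\end{proposition}
\begin{proof}
Let $\gamma(\zeta_n)=\zeta_n^b$. By Theorem \ref{T:rec}, we must show that $\gamma\in\Sigma(X^{\otimes t},G)$ if and only if $b\in\Gamma$. Every $\gamma$-automorphism of $X^{\otimes t}$ is the product of an automorphism and $s_\gamma$. By \eqref{E:gal}, the first condition therefore means that
$$(\hat\nu\otimes\sigma_{bh})^{\otimes t}\quad\text{and}\quad(\hat\nu^a\otimes\sigma_{ah})^{\otimes t}$$
are conjugate in $\Aut(X^{\otimes t})$ for some $a\in\Z_n^\times$.

If $b\in\Gamma$, this holds with $a=1$ by Lemma \ref{L:inner} (1). Conversely, suppose that they are conjugate. By \eqref{E:out}, their actions on the $q$-part $(N/Q)^t$ of the glue code are conjugate. These actions are semisimple, so comparing multiplicities of eigenvalues and using Lemma \ref{L:code} (2) gives $a=1$. Every automorphism preserves the sum of the ideals of type $D_m$ in the weight one space. Comparing eigenvalues on this sum, we obtain $b\Gamma=\Gamma$ from Lemma \ref{L:inner} (2).
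\end{proof}

Propositions \ref{P:ab} and \ref{P:real} prove Theorem \ref{T:main} (2).

\section{A holomorphic VOA without cyclotomic forms}\label{S:J1}
In this section, we prove Theorem \ref{T:main} (3). Set $F=\Q(\sqrt5)$, $\delta=17+4\sqrt5$ and $k=F(\sqrt\delta)=\Q(\sqrt\delta)$. The norm of $\delta$ is $209=11\cdot19$, which is not a square in $F$. Hence $k$ is a quartic field that is not normal over $\Q$. In particular, $k$ lies in no abelian extension of $\Q$.

\subsection{The group $J_1$}
We use the following facts from \cite{ATLAS}. The simple group $J_1$ has order $175560=2^3\cdot3\cdot5\cdot7\cdot11\cdot19$. Its Schur multiplier and its outer automorphism group are trivial. Its largest character degree is $209$, and its non-trivial conjugacy classes have at least $1463$ elements. It has two irreducible characters of degree $56$. Their field of values is $F$, and their values on non-identity elements have absolute value less than $4$. Each occurs once in the permutation character of degree $266$, so each is afforded over $F$.

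The Sylow $2$-subgroups of $J_1$ are elementary abelian, so their integral cohomology in positive degrees has exponent $2$. For $p=7,11,19$, the normalizer of a Sylow $p$-subgroup induces a group of automorphisms of order $6,10,6$, respectively. This group acts on $H^4(\Z_p,\Z)$ by squares, and hence without non-zero fixed points. Therefore
\begin{equation}\label{E:30}
\text{the exponent of } H^3(J_1,\C^\times)\cong H^4(J_1,\Z)\text{ divides }30.
\end{equation}

The arithmetic input is the following computation of Nebe and Parker. The fact that the resulting field is not abelian is also shown by Craven \cite{Cr}.

\begin{theorem}[\cite{NP}]\label{T:NP}
For one of the two irreducible characters $\chi$ of degree $56$, the following holds. If $\rho_0:J_1\to GL_{56}(F)$ affords $\chi$ and $B$ is the Gram matrix of a non-zero invariant symmetric bilinear form on $F^{56}$, then $\det B\in\delta\,(F^\times)^2$.
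\end{theorem}

Fix such $\chi$, $\rho_0$ and $B$. Let $E=\C^{56}$, equipped with the split form whose Gram matrix is $S=\left(\begin{smallmatrix}0&I_{28}\\ I_{28}&0\end{smallmatrix}\right)$. Note that $\det S=1$. Choose $P\in GL_{56}(\C)$ with $P^TSP=B$, and set $\rho=P\rho_0P^{-1}$. Since $J_1$ is perfect, $\rho$ takes values in $SO(E)$. Let $\rho^\gamma$ be obtained by applying $\gamma\in\Aut(\C)$ to the matrix entries of $\rho$.

\begin{lemma}\label{L:SO}
The homomorphisms $\rho$ and $\rho^\gamma$ are conjugate under $SO(E)$ if and only if $\gamma$ is trivial on $k$.
\end{lemma}
\begin{proof}
If $\gamma$ is not trivial on $F$, their characters differ. Assume that $\gamma$ is trivial on $F$. Then $\gamma(P)^TS\gamma(P)=B$, so $A=\gamma(P)P^{-1}$ belongs to $O(E)$, and $\rho^\gamma=A\rho A^{-1}$. By Schur's lemma, $\pm A$ are the only elements of $O(E)$ with this property. Since $(\det P)^2=\det B$, Theorem \ref{T:NP} gives $\det(\pm A)=\gamma(\sqrt\delta)/\sqrt\delta$.
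\end{proof}

\subsection{An action of $J_1$ on a lattice VOA}
As usual, let $v$, $s$ and $c$ denote the vector class and the two spinor classes in $D_n^*/D_n$. Let $N$ be the lattice obtained from $Q=D_{28}\oplus D_{12}$ by the glue code
$$\{(0,0),\ (v,s),\ (s,v),\ (c,c)\}.$$
The non-zero cosets have minimum norms $4$, $8$ and $10$. Hence $N$ is an even unimodular lattice of rank $40$ with root sublattice $Q$, and it is generated by vectors of norm at most $8$. In particular, $V_N$ is generated by $(V_N)_{\le4}$.

The diagram automorphism of either component fixes $v$ and exchanges $s$ and $c$. No non-trivial product of these two automorphisms preserves the glue code, so $O(N)=W(Q)$. Moreover, $N$ is indecomposable, since $28$ and $12$ are not multiples of $8$. By \eqref{E:out}, for every $r\ge1$ we have
\begin{equation}\label{E:autN}
\Aut(V_N^{\otimes r})=\Sym_r\cdot\Inn(V_N^{\otimes r}),
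\end{equation}
where $\Sym_r$ permutes the tensor factors.

The standard $\Q$-form of the ideal of type $D_{28}$ in $(V_N)_1$ is split. We may therefore identify this ideal with $\so(E)$ in such a way that $s_\gamma$ acts by applying $\gamma$ to matrix entries. The action of $\so(E)$ on $V_N$ integrates to a homomorphism $\mathrm{Spin}(E)\to\Inn(V_N)$. Since $J_1$ is perfect with trivial Schur multiplier, $\rho$ lifts to $\mathrm{Spin}(E)$. We obtain an injective homomorphism $\tilde\rho:J_1\to\Inn(V_N)$. Let $G$ be its image, acting diagonally on the tensor powers of $V_N$.

\begin{lemma}\label{L:pair}
For every $r\ge1$, we have $\Sigma(V_N^{\otimes r},G)=\Aut(\C/k)$.
\end{lemma}
\begin{proof}
Let $\phi$ be a $\gamma$-automorphism of $V_N^{\otimes r}$ normalizing $G$. As all automorphisms of $J_1$ are inner, we may assume that $\phi$ centralizes $G$. Since $\Sym_r$ also centralizes $G$, by \eqref{E:autN} we may further assume that $\phi=fs_\gamma$ with $f$ inner. On the ideal $\so(E)$ of the first tensor factor, $f$ acts as conjugation by some $A\in SO(E)$. Then $A\rho^\gamma(x)A^{-1}=\pm\rho(x)$ for all $x\in J_1$. The sign is a character of $J_1$, so it is trivial. By Lemma \ref{L:SO}, $\gamma$ is trivial on $k$.

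Conversely, let $\gamma$ be trivial on $k$. By Lemma \ref{L:SO}, there is $A\in SO(E)$ with $A\rho^\gamma A^{-1}=\rho$. Let $f\in\Inn(V_N)$ be the image of a lift of $A$ to $\mathrm{Spin}(E)$, and set $\phi=fs_\gamma$. Then $\phi\tilde\rho(x)\phi^{-1}=z(x)\tilde\rho(x)$, where $z(x)\in\Aut(V_N)$ is trivial on $(V_N)_1$. Automorphisms trivial on $(V_N)_1$ commute with $\Inn(V_N)$. They also commute with each other, since they act by scalars on the four inequivalent irreducible $V_Q$-submodules of $V_N$. Hence $z$ is a homomorphism from $J_1$ to an abelian group, and $z=1$. Thus $\phi^{\otimes r}$ centralizes $G$.
\end{proof}

\begin{lemma}\label{L:bounds}
\begin{enumerate}[{\rm (1)}]
\item For $g\in G\setminus\{1\}$, the conformal weight of $V_N(g)$ is greater than $1/2$.
\item Every irreducible $G$-module occurs in $(V_N^{\otimes5})_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g=\tilde\rho(x)$ with $x\neq1$. Then $g$ is conjugate to $\sigma_h$ for some $h\in\Q\otimes D_{28}=\Q^{28}$ with $\chi(x)=\sum_j2\cos2\pi h_j$. The projection $\mu$ to $\Q^{28}$ of a vector in $h+N$ lies in $h+\Z^{28}$ or in $h+(\frac12+\Z)^{28}$. Hence $\sum_j2\cos2\pi\mu_j=\pm\chi(x)$. The inequality $y^2\ge2-2\cos y$ gives
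$$4\pi^2(\mu|\mu)\ge56-|\chi(x)|>52.$$
Thus $(\mu|\mu)>1$, and (1) follows from \eqref{E:wt}.

The space $(V_N^{\otimes5})_4$ contains $\so(E)^{\otimes4}$. The module $\so(E)$ has dimension $1540$, and its character at $x\ne1$ has absolute value $|\chi(x)^2-\chi(x^2)|/2\le36$. So the multiplicity in $\so(E)^{\otimes4}$ of an irreducible module of dimension $d$ is at least $d\,(1540^4-|J_1|\cdot36^4)/|J_1|>0$. This proves (2).
\end{proof}

\subsection{Fields of moduli}
We now combine the preceding lemmas with Theorem \ref{T:rec}.

\begin{proposition}\label{P:1200}
The holomorphic VOA $V=(V_N^{\otimes30})^{\orb(G)}$ of central charge $1200$ has field of moduli $k$. Its weight one Lie algebra has type $D_{12}^{30}$.
\end{proposition}
\begin{proof}
Take $X=V_N^{\otimes5}$, $w=4$ and $t=6$. Condition (I) holds by Lemma \ref{L:bounds} (2), since $V_N$ is generated in weights at most $4$. Condition (II) is clear. The anomaly of $G$ on $X^{\otimes6}=V_N^{\otimes30}$ is trivial by \eqref{E:30}. By Lemma \ref{L:bounds} (1), its twisted modules for $g\neq1$ have conformal weight greater than $15>3w$. Hence (III) holds.

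By Theorem \ref{T:rec} and Lemma \ref{L:pair}, we have $\Sigma(V)=\Aut(\C/k)$, and $V_1$ is the $G$-fixed part of $(V_N^{\otimes30})_1$. The group $G$ fixes the ideals of type $D_{12}$ pointwise. It has no non-zero fixed vector in $\so(E)$, because $E$ is irreducible.
\end{proof}

Theorem \ref{T:main} (3) follows from Proposition \ref{P:1200} and Lemmas \ref{L:form} and \ref{L:E8}. We close with a smaller example, which is not holomorphic.

\begin{proposition}\label{P:40}
The strongly regular VOA $V_N^G$ of central charge $40$ has field of moduli $k$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:pair} and \eqref{E:norm}, it suffices to show that every $\gamma$-automorphism $\phi$ of $V_N^G$ extends to $V_N$. Like $V_N$, the holomorphic extension $W=V_N\circ\phi$ contains an irreducible $V_N^G$-module with multiplicity $209$. A simple object of $\mathcal Z(\mathrm{Vec}_G^\alpha)$ outside $\Rep(G)$ is supported on a non-trivial conjugacy class, so its dimension is at least $1463$. Since $W$ has dimension $|G|<209\cdot1463$, the module in question is of untwisted type.

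Let $H$ be the subgroup attached to $W$ in Proposition \ref{P:ext}. Then some irreducible $G$-module has a $209$-dimensional space of $H$-fixed vectors. As $209$ is the largest character degree and $G$ is simple, we have $H=1$. Hence $W\cong V_N$ as extensions, and $\phi$ extends by Lemma \ref{L:lift}.
\end{proof}

\end{document}
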